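# Double insertions of $qqtt$ operators in four-top production: the exact size of the enhanced EFT sensitivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Four-top production has been proposed as a probe of $qqtt$ operators, because its rate contains their coefficients to the fourth power. This term has so far been studied by simulation. We compute it in closed form at high energy for all 14 operators, including the interference between identical top quarks. It equals $\kappa s\hat\sigma_2^2/(80\pi^3)$, where $\hat\sigma_2$ is the squared contact contribution to top-pair production and $0.44<\kappa<1.20$ in every direction. Four-top operators of any size cannot lower $\kappa$ below 0.26. This proves the absence of flat directions and gives fully marginalized limits analytically. We also derive an upper bound that holds for any top mass. Together with partial-wave unitarity, it restricts the $qqtt$ quartic term to about $2\times10^{-3}$ of $\hat\sigma_2$, for any parton distributions and any collider energy.

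**Keywords:** top quark, LHC, effective field theory

## 1 Introduction

The production of four top quarks is now an observed process at the LHC [1]. In the standard model effective field theory (SMEFT) it is the main direct probe of $tttt$ contact interactions. It also depends on the $qqtt$ operators, which couple two light quarks to two tops and are usually constrained with $t\bar t$ data.

Zhang [2] pointed out that these operators can enter the $q\bar q\to t\bar tt\bar t$ amplitude twice, so that the rate contains a term of order $(CE^2/\Lambda^2)^4$. From a polynomial fitted to about a thousand simulated points, he obtained limits on all 14 operators that competed with those from $t\bar t$. He also observed that marginalization weakened them only mildly, and argued that they were reliable with a cut $M_{cut}=2$–$3$ TeV on the partonic energy.

Global fits have since become much stronger [3, 4]. Aoude, El Faham, Maltoni and Vryonidou [5] revisited double insertions numerically, and found no enhancement at the coefficient values then allowed. Unitarity cuts have been studied for the $tttt$ operators [6], and coupled-channel unitarity bounds are now available for the whole dim-6 SMEFT [7]. To our knowledge, however, the quartic term itself has never been calculated analytically. Simulations at chosen points do not establish how small or how large it can be when all coefficients vary together.

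The goal of this work is to answer that question. We obtain three results:

- The quartic term in closed form at high energy, for all 14 operators.
- A lower bound on it in the same limit, valid throughout the 18-dimensional space that includes the $tttt$ operators. This proves the stability under marginalization seen in Ref. [2].
- An upper bound in terms of the $t\bar t$ rate, valid for any top mass. This goes beyond the numerical test of Ref. [5] by covering every direction, every coefficient size and every collider energy.

We work at tree level with dim-6 operators, as in Ref. [2], and neglect $b$-initiated contributions. No simulation or new fit is performed. Our results therefore do not tighten the experimental intervals of Ref. [4]. They determine what the double-insertion mechanism can deliver.

Section 2 introduces the operators. Section 3 illustrates the result and discusses EFT validity. The cross section and its bounds are derived in Section 4 and applied in Section 5. We conclude in Section 6. The phase-space integrals are evaluated in the appendices.

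## 2 The four-fermion operators

We use the $U(2)^3$-symmetric basis of Ref. [2]. For each light species $q\in\{u_R,d_R,u_L,d_L\}$, the terms with two top quarks are

$$
\mathcal L=\sum_{\chi=L,R}\left[c_1^\chi(\bar q\gamma^\mu q)(\bar t_\chi\gamma_\mu t_\chi)+c_8^\chi(\bar q\gamma^\mu T^Aq)(\bar t_\chi\gamma_\mu T^At_\chi)\right].\tag{1}
$$

With $a=1,8$, the 14 coefficients enter as follows.

| $q$ | $\Lambda^2c_a^R$ | $\Lambda^2c_a^L$ |
|---|---|---|
| $u_R$ | $C^{(a)}_{tu}$ | $C^{(a)}_{Qu}$ |
| $d_R$ | $C^{(a)}_{td}$ | $C^{(a)}_{Qd}$ |
| $u_L$ | $C^{(a)}_{tq}$ | $C^{(a,1)}_{Qq}+C^{(a,3)}_{Qq}$ |
| $d_L$ | $C^{(a)}_{tq}$ | $C^{(a,1)}_{Qq}-C^{(a,3)}_{Qq}$ |

Different species do not interfere, so we treat one at a time. We define

$$
p_\chi=c_1^\chi,\quad o_\chi=\tfrac{\sqrt2}{3}c_8^\chi,\quad n_1=\sum_\chi p_\chi^2,\quad n_8=\sum_\chi o_\chi^2,\quad n=n_1+n_8 .\tag{2}
$$

We also include the four $tttt$ operators $\mathcal O^{(+)}_{QQ}$, $\mathcal O_{tt}$, $\mathcal O^{(1)}_{Qt}$ and $\mathcal O^{(8)}_{Qt}$. We will only need the fact that each is a product of two chiral vector currents.

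Consider a top pair of momentum $k$, with $\mu=m_t^2/k^2$ and $\beta=\sqrt{1-4\mu}$. Its squared current, summed over spins and integrated over the pair phase space, is

$$
\frac{f\,k^\rho k^\sigma-h\,k^2g^{\rho\sigma}}{12\pi},\qquad f_1=\beta(1+2\mu)n_1,\quad h_1=\beta\left[(1-\mu)n_1+6\mu\,p_Lp_R\right].\tag{3}
$$

The octet functions $f_8,h_8$ follow from $p\to o$, which includes the relative color factor $2/9$. Since $\beta(1+2\mu)=\beta(3-\beta^2)/2\le1$, we have

$$
\beta^3n_a\le h_a\le f_a\le n_a .\tag{4}
$$

Eq. (3) gives the known squared contact contribution to $q\bar q\to t\bar t$ [3, 8], averaged over initial spins and colors:

$$
\hat\sigma_2=\frac{(h_1+h_8)s}{48\pi}\ \ge\ \frac{\beta^3ns}{48\pi}.\tag{5}
$$

Here $s$ is the squared partonic energy, and equality holds for $m_t=0$. We write $\hat\sigma_4$ for the averaged four-top cross section from the squared amplitude with two $qqtt$ vertices.

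## 3 Sensitivity and EFT validity

As an example, take $\mathcal O^{(8)}_{tu}$, and let $\tilde C=C\,(1\ \mathrm{TeV})^2/\Lambda^2$. The simulated 13 TeV cross section of Ref. [2] is, in fb,

$$
6.1+0.10\,\tilde C+0.081\,\tilde C^2+0.016\,\tilde C^3+0.0048\,\tilde C^4 .\tag{6}
$$

Its last term drives the limit $-8.8<\tilde C<7.1$ found there. We will show that for $s\gg m_t^2$ the partonic form of this term is

$$
\hat\sigma_4=\frac{\kappa\,n^2s^3}{184320\,\pi^5}=\frac{\kappa\,s\,\hat\sigma_2^2}{80\pi^3},\qquad\text{so that}\qquad \frac{\hat\sigma_4}{\hat\sigma_2}=\frac{\kappa}{15}\,\frac{ns^2}{(4\pi)^4}.\tag{7}
$$

For this operator $\kappa=1.133$. Eq. (7) holds for any combination of operators, with a direction-dependent $\kappa$.

The size of the effect thus depends on how large $ns^2$ may be. Following Refs. [2, 9], we require the EFT to be valid up to $\sqrt s=M_{cut}$. In particular, tree-level partial waves must satisfy $|a_0|\le\frac12$ there. As usual, we neglect masses and SM amplitudes in this condition.

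Consider $qt\to qt$ when the top field has the chirality of $q$, and $q\bar t\to q\bar t$ when it has the opposite one. Both amplitudes are pure $J=0$. Their modulus is $2|\lambda|s$, where $\lambda$ is an eigenvalue of the color matrix of the vertex. Hence $|a_0|=|\lambda|s/(8\pi)$, and $|\lambda|\le4\pi/M_{cut}^2$. The eigenvalues are

$$
\begin{aligned}
&\text{same chirality:}&&\lambda_6=c_1+\tfrac13c_8,&&\lambda_{\bar3}=c_1-\tfrac23c_8,\\
&\text{opposite chirality:}&&\lambda_1=c_1+\tfrac43c_8,&&\lambda_8=c_1-\tfrac16c_8 .
\end{aligned}\tag{8}
$$

These are diagonal elements of the partial-wave matrix, so the conditions hold whatever other dim-6 operators are present. In both cases, the average of $\lambda^2$ over the nine color states is $c_1^2+\frac29c_8^2$. Therefore

$$
n\le\frac{32\pi^2}{M_{cut}^4}.\tag{9}
$$

Eq. (8) also implies $|c_1|M_{cut}^2\le4\pi$ and $|c_8|M_{cut}^2\le8\pi$. These conditions are a subset of those in Ref. [7], and we do not claim them as new. They are, however, much stronger than the values $4\sqrt6\pi$ and $24\sqrt2\pi$ used in Ref. [2].

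For $\mathcal O^{(8)}_{tu}$ alone, the condition is $|c_8|M_{cut}^2\le6\pi$, or $|\tilde C|\le2.1$ at 3 TeV. An energy cut lowers the rate and can only widen the interval obtained from Eq. (6). For $M_{cut}>1.63$ TeV, that limit therefore excludes no value that unitarity allows.

## 4 The signal process

We label the process $q(p_a)\bar q(p_b)\to1\,2\,3\,4$, with final momenta $k_i$.

### 4.1 The high-energy limit

For $m_t=0$, we charge conjugate the top field whose chirality is opposite to that of $q$. The two top chiralities then form six Weyl fields $\psi$, all with the chirality of $q$. Particles 1 and 3 are $\psi$ quanta, and 2 and 4 are their antiparticles. The vertex is a Hermitian matrix on $\mathbb C^3\otimes\mathbb C^6$,

$$
V=(c_1+c_8\Omega)\oplus\left(-c_1'-c_8'\Omega^\Gamma\right),\qquad\Omega=T^A\otimes T^A .\tag{10}
$$

Primes refer to the opposite chirality, and $\Gamma$ transposes the second factor.

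There are four diagrams, each with a light quark exchanged between the two vertices. A Fierz identity at each vertex gives

$$
\mathcal M=A_0\mathcal C_0+A_1\mathcal C_1-A_2\mathcal C_2-A_3\mathcal C_3,\qquad A_0=\frac{4\,[a2]\langle1|P|4]\langle3b\rangle}{P^2},\tag{11}
$$

where $P=p_a-k_1-k_2$. The term with index 2 follows from $2\leftrightarrow4$, that with index 3 from $1\leftrightarrow3$, and that with index 1 from both. Write $V=\sum_\alpha X_\alpha\otimes\tau_\alpha$, with orthonormal Hermitian $\tau_\alpha$. The color tensor is then $\mathcal C_0=\sum X_\beta X_\alpha(\tau_\alpha)_{12}(\tau_\beta)_{34}$.

Let $(X,Y)$ be the phase-space integral of $XY^*$, normalized so that $(A_0,A_0)=1$. The cross section from $|A_0|^2$ alone is $s^3/(138240\pi^5)$. This value and the two interference integrals are derived in Appendices A and B:

$$
\begin{aligned}
r_1&\equiv(A_0,A_1)=\tfrac1{12}\left(20\pi^2-201\right)=-0.30066,\\
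r_2&\equiv(A_0,A_2)=\tfrac3{20}\left(557-30\pi^2-216\zeta_3\right)=0.19014 .
\end{aligned}\tag{12}
$$

CP acts as $a\leftrightarrow b$, $1\leftrightarrow4$, $2\leftrightarrow3$, together with complex conjugation. It gives $(A_0,A_3)=r_2$.

For the color sums, each singlet coupling contributes $X=\pm\sqrt3c_1$, and each octet coupling contributes $X=\pm c_8T^A/\sqrt2$. Thus $\sum X_\alpha^2=3n$. Using also $T^AT^BT^A=-T^B/6$, we find

$$
|\mathcal C_0|^2=27n^2,\qquad \mathcal C_0\cdot\mathcal C_1^*=27\left(n^2-\tfrac98n_8^2\right).\tag{13}
$$

In the exchange terms the top indices form a single trace:

$$
\mathcal C_0\cdot\mathcal C_{2}^*=\mathcal C_0\cdot\mathcal C_{3}^*=\mathrm{Tr}\left[V^2\big((V^\Gamma)^2\big)^\Gamma\right].
$$

We have $\Omega^2=\frac29-\frac13\Omega$ and $(\Omega^\Gamma)^2=\frac29+\frac76\Omega^\Gamma$, with $\mathrm{Tr}\,\Omega=0$ and $\mathrm{Tr}\,\Omega^2=2$. Each block of Eq. (10) therefore contributes

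$$
9\left(c_1^2+\tfrac29c_8^2\right)^2+2c_8^2\left(2c_1-\tfrac13c_8\right)\left(2c_1+\tfrac76c_8\right)=9E(p,o),
$$

$$
E(p,o)=p^4+6p^2o^2+\tfrac5{\sqrt2}\,p\,o^3-\tfrac34o^4 .\tag{14}
$$

Including $1/36$ for the initial average and $1/4$ for identical particles, we obtain

$$
\boxed{\ \hat\sigma_4=\frac{s^3F}{184320\,\pi^5},\qquad F=(1+r_1)\,n^2-\tfrac98r_1n_8^2-\tfrac23r_2\sum_\chi E(p_\chi,o_\chi)\ }\tag{15}
$$

This is Eq. (7) with $\kappa=F/n^2$. A single singlet operator has $\kappa=1+r_1-\frac23r_2=0.573$. A single octet operator has $\kappa=1-\frac18r_1+\frac12r_2=1.133$.

To bound $\kappa$ from below, use $n_8^2\ge\sum o_\chi^4$ and $po^3\le\frac38p^2o^2+\frac23o^4$. For each chirality,

$$
\tfrac23r_2E+\tfrac98r_1o^4\le0.1268\,p^4+0.9287\,p^2o^2-0.1345\,o^4\le\tfrac14(p^2+o^2)^2 .
$$

The last step holds because $0.4287^2<4\times0.1232\times0.3845$. Hence $\kappa\ge\frac34+r_1$.

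For the upper bound, completing the square in $p$ gives $-E\le\frac{61}{48}o^4$. Hence $\kappa\le1-\frac18r_1+\frac{61}{72}r_2$. Numerically,

$$
0.44<\kappa<1.20 .\tag{16}
$$

This range is nearly optimal. With one chirality, $(p,o)\propto(4,3)$ gives 0.451, and $(p,o)\propto(-1,8)$ gives 1.162.

### 4.2 Including the four-top operators

At the same order in $1/\Lambda$, the light quarks can annihilate at a $qqtt$ vertex, after which one top splits into three at a $tttt$ vertex. There are again four spinor structures. The first is

$$
S_3=\frac{4\,\langle3b\rangle\langle1|Q|a][24]}{Q^2},\qquad Q=k_1+k_2+k_4 .\tag{17}
$$

The others are $S_1$, obtained from $1\leftrightarrow3$, and the CP images $\bar S_2$ and $\bar S_4$. Appendix C gives

$$
\begin{aligned}
g_0&=(S_3,S_3)=\tfrac34,\\
g_1&=(A_0,S_3)=3(\pi^2-10)=-0.39119,\\
g_2&=(A_0,S_1)=\tfrac1{12}(\pi^2-15)=-0.42753,\\
g_3&=(S_3,S_1)=\tfrac{1193}{16}-\tfrac{15}2\pi^2=0.54047,\\
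g_4&=|(S_3,\bar S_2)|=\tfrac{1187}{144}-\tfrac56\pi^2=0.01839 .
\end{aligned}\tag{18}
$$

Whatever the $tttt$ coefficients are, they cannot change the part of $\mathcal M$ orthogonal to these four functions. To find that part, we sort all functions by their parities under $(1\leftrightarrow3,\ 2\leftrightarrow4)$. The $A_j$ supply one combination $\frac12\sum\pm A_j$ in each sector. The functions $S_{1,3}$ are odd under $2\leftrightarrow4$, and $\bar S_{2,4}$ are odd under $1\leftrightarrow3$. The squared norms left after projection are:

- **Sector $(+,+)$.** Nothing is removed, which leaves $1+r_1+2r_2>1.07$.
- **Sectors $(+,-)$ and $(-,+)$.** One function is removed, which leaves $1-r_1-2(g_1+g_2)^2/(g_0+g_3)=0.2618$.
- **Sector $(-,-)$.** Two functions are removed. Their Gram matrix has eigenvalues $g_0-g_3\pm2g_4$. This leaves at least $1+r_1-2r_2-4(g_1-g_2)^2/(g_0-g_3-2g_4)>0.28$.

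These are the eigenvalues of the Gram matrix of the projected $A_j$. The squared norm of the full amplitude is thus at least $0.2618\sum_j|\mathcal C_j|^2$. By Eq. (13), the complete $\mathcal O(\Lambda^{-8})$ term has the form of Eq. (7), with

$$
\kappa_{\rm all}\ge0.2618\qquad\text{for all values of the 18 coefficients.}\tag{19}
$$

### 4.3 Finite top mass

We return to two $qqtt$ vertices, now with any $m_t$. Let 1, 3 be the tops and 2, 4 the antitops. Then $\mathcal M=\mathcal D-\mathcal D'$, where $\mathcal D$ contains the two diagrams with pairs $(12)(34)$, and $\mathcal D'$ follows from $2\leftrightarrow4$. The two terms have equal norms, so $\|\mathcal M\|^2\le4\|\mathcal D\|^2$.

The norm of $\mathcal D$ depends on $m_t$ only through Eq. (3). Set $s=1$. Let $x,y$ be the squared pair masses, let $-T,-U$ be the two propagator virtualities, and let $D=TU-xy\ge0$. The squared diagrams and their interference are (Appendix A)

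$$
\begin{aligned}
G_T&=\mathcal E+4xy\,h_xh_y\,D/T^2,\qquad G_U=G_T|_{T\to U},\\
G_{TU}&=-\mathcal E+4xy\,h_xh_y\,(x+y)/(TU),\\
\mathcal E&=f_xf_yD+2\left(x\,h_xf_y+y\,f_xh_y\right).
\end{aligned}\tag{20}
$$

Here $f_x=f_a(x)$ and $f_y=f_b(y)$ for pairs in color representations $a$ and $b$, and likewise for $h$. In the normalization of Eq. (15),

$$
F\le15\sum_{a,b}\int dx\,dy\,dT\,\left(G_T+G_U+2\omega_{ab}G_{TU}\right),
$$

where $\omega_{88}=-\frac18$ and $\omega_{ab}=1$ otherwise.

When $\omega_{ab}=1$, the function $\mathcal E$ cancels and the remaining terms are nonnegative. By Eq. (4), the contribution is at most its massless value, $2(1+r_1)n_an_b$.

For two octets we drop the single negative term and again apply Eq. (4). With $f=h=1$ one has $\int G_T=\frac1{15}$ and $\int\mathcal E=\frac{11}{180}$. The contribution is therefore at most $(2+\frac{11}{48})n_8^2$.

Both coefficients are below $9/4$. With Eq. (5), and $\beta$ evaluated at $s$, this proves

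$$
\boxed{\ \hat\sigma_4\le\frac{n^2s^3}{81920\,\pi^5}\le\frac{9}{4\beta^6}\,\frac{s\,\hat\sigma_2^2}{80\pi^3}\ }\qquad\text{for any }m_t .\tag{21}
$$

## 5 Global constraints

### 5.1 Fixed and marginalized limits

In the high-energy approximation, the hadronic quartic term is

$$
\sigma_4=L_u(F_{u_R}+F_{u_L})+L_d(F_{d_R}+F_{d_L}),
$$

$$
L_q=\int dx_1dx_2\;2q(x_1)\bar q(x_2)\,\frac{s^3\,\theta(M_{cut}^2-s)}{184320\,\pi^5},\tag{22}
$$

with the two light generations summed. Its dependence on all 14 coefficients is thus fixed by two luminosity moments.

Suppose the data restrict the $\mathcal O(\Lambda^{-8})$ term to be below $\delta$. Define $b_q=(\delta/L_q)^{1/4}$ and $b_+=[\delta/(L_u+L_d)]^{1/4}$. Eqs. (15) and (19) then give Table 1.

**Table 1.** Upper limits on $|C|/\Lambda^2$ in the high-energy approximation. The marginalized entries hold for any values of the other 17 coefficients. We write $\bar b=(b_u+b_d)/2$.

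| Operators | Singlet, fixed | Singlet, marginalized | Octet, fixed | Octet, marginalized |
|---|---|---|---|---|
| $\mathcal O_{tu},\mathcal O_{Qu}$ | $1.15\,b_u$ | $1.40\,b_u$ | $2.06\,b_u$ | $2.97\,b_u$ |
| $\mathcal O_{td},\mathcal O_{Qd}$ | $1.15\,b_d$ | $1.40\,b_d$ | $2.06\,b_d$ | $2.97\,b_d$ |
| $\mathcal O_{tq}$ | $1.15\,b_+$ | $1.40\,b_+$ | $2.06\,b_+$ | $2.97\,b_+$ |
| $\mathcal O_{Qq}$ | $1.15\,b_+$ | $1.40\,\bar b$ | $2.06\,b_+$ | $2.97\,\bar b$ |

For the ten operators in the first three rows, marginalization costs at most 22% for singlets and 45% for octets. These numbers do not depend on the parton distributions or on $M_{cut}$.

The interference with lower orders is controlled by the triangle inequality. If $\sigma_{\rm rest}$ is the rate computed without the double-insertion diagrams, then

$$
\left|\sqrt\sigma-\sqrt{\sigma_{\rm rest}}\right|\le\sqrt{\sigma_4}\le\sqrt\sigma+\sqrt{\sigma_{\rm rest}} .\tag{23}
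$$

An upper bound on $\sigma_4$ therefore also bounds the quadratic and cubic terms that these diagrams generate.

### 5.2 Comparison with top-pair production

The following relations hold at each partonic energy and for each initial flavor.

**Size relative to QCD.** Let $R=\hat\sigma_2/\hat\sigma_{\rm QCD}$, where $\hat\sigma_{\rm QCD}\le8\pi\alpha_s^2/(27s)$ is the SM rate for $q\bar q\to t\bar t$. Eq. (21) gives

$$
\frac{\hat\sigma_4}{\hat\sigma_{\rm QCD}}\le\frac{\alpha_s^2R^2}{120\pi^2\beta^6}.\tag{24}
$$

For $\alpha_s=0.08$ this is $5.4\times10^{-6}R^2/\beta^6$. At a fixed relative contribution to $t\bar t$, the quartic term gains nothing from a higher energy.

**The largest possible enhancement.** Combining Eqs. (5), (9) and (21) gives

$$
\frac{\hat\sigma_4}{\hat\sigma_2}\le\frac{3ns^2}{5120\,\pi^4\beta^3}\le\frac{3}{160\pi^2\beta^3}\left(\frac{s}{M_{cut}^2}\right)^2 .\tag{25}
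$$

Above the four-top threshold, $s^2/\beta^3$ increases with $s$. For $M_{cut}\ge2$ TeV, the ratio is thus at most $2.0\times10^{-3}$ everywhere below the cut. This bound survives convolution with any nonnegative parton luminosity. Each femtobarn of the quartic term requires at least about 0.5 pb of squared contact contribution to $t\bar t$ in the same mass range.

Present data restrict the ratio further. For example, take $\mathcal O^{(8)}_{tq}$ alone at $\tilde C=-0.69$, the edge of the marginalized interval of Ethier et al. [4]. The first inequality in Eq. (25) then gives less than $6\times10^{-5}$ at 3 TeV.

**The effect of $tttt$ operators.** For $m_t=0$ these can be included as well. Write the $\psi\psi\to\psi\psi$ amplitude as $2sW$, where $W$ acts on the symmetric square of $\mathbb C^6$. With the identical-particle factor, unitarity gives $\|W\|\le8\pi/M_{cut}^2$.

We have $\mathrm{Tr}\,V^2=9n$, and the partial trace of the symmetric projector is $\frac72$. Each mixed color tensor therefore has squared norm at most $\frac{63}2n\|W\|^2$. The largest eigenvalue of the Gram matrix of the $S$ functions is $g_0+g_3$. The mixed diagrams alone thus give $F\le96.4\,\pi^2n/M_{cut}^4$.

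The $qqtt$ diagrams alone give $F\le38.4\,\pi^2n/M_{cut}^4$, by Eqs. (9) and (16). Adding the two norms, the complete $\mathcal O(\Lambda^{-8})$ term is below $7\times10^{-3}\,\hat\sigma_2$.

## 6 Conclusion

We have calculated the term responsible for the enhanced sensitivity of four-top production to $qqtt$ operators. At high energy it is given by Eq. (15). It has no flat direction, even when the $tttt$ coefficients are arbitrary, and this yields the marginalized limits of Table 1 without a scan.

The same calculation ties the term to the square of the contact contribution to $t\bar t$, with a coefficient that varies by less than a factor of three. No combination of the 14 operators can give a large quartic term together with a small squared contribution to $t\bar t$. The upper bound holds with the full top mass, and unitarity turns it into the ceiling of Eq. (25). The small size of double insertions found in Ref. [5] therefore has a general origin.

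The closed form and the lower bounds neglect $m_t^2/s$, and should not be used near threshold. All of our results are at tree level. Loop diagrams with two insertions, which also affect the $gg$ channel, remain to be studied.

## Appendix A: Diagrams with the same pairing

We set $s=1$ in all appendices. The physical region is $x,y,T,U\ge0$, with $x+y+T+U=1$ and $D\ge0$. By Eq. (3), one diagram with fixed beam helicities and no color factor has cross section $\int dx\,dy\,dT\,G_T/(9216\pi^5)$.

Contracting the light-quark line with a pair momentum cancels its propagator, with opposite signs in the two diagrams. The traces are as follows.

| Tensors of the two pairs | Squared diagram | Interference |
|---|---|---|
| $kk$ and $kk$ | $D$ | $-D$ |
| $kk$ and $-g$ | $2s$ | $-2s$ |
| $-g$ and $-g$ | $4D/T^2$ | $4s(x+y)/(TU)$ |

These are the familiar kernels of vector-boson pair production [10], and they give Eq. (20).

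Now substitute $x=\tau\xi(1-\eta)$, $y=\tau(1-\xi)\eta$ and $T=\tau(1-\xi)(1-\eta)$. The region becomes the unit cube, the Jacobian is $\tau^2(1-\xi)(1-\eta)$, and $D=T(1-\tau)$. Hence

$$
\int1=\tfrac1{12},\quad\int x=\tfrac1{72},\quad\int D=\tfrac1{180},\quad\int xy=\int\frac{xyD}{T^2}=\tfrac1{720}.\tag{A1}
$$

For $f=h=1$ this gives $\int\mathcal E=\frac{11}{180}$ and $\int G_T=\frac1{15}$. The angular average of each pair supplies a factor $\frac23$. The phase-space average of $|A_0/4|^2$ is therefore $\frac1{45}$.

It remains to find $J=\int xy(x+y)/(TU)$. By homogeneity, $4!\,J$ equals the integral over four unconstrained positive variables with weight $e^{-x-y-T-U}\theta(D)$. Integrating at fixed $xy=w^2/4$ and $TU=z^2/4$ produces Bessel functions:

$$
24J=\int_0^\infty\frac{dz}zK_0(z)\int_0^zdw\,w^4K_1(w)=\int_0^\infty\frac{dz}zK_0\left(16-z^4K_2-2z^3K_3\right).
$$

We insert $z^\nu$ and use the standard Mellin transforms

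$$
\int_0^\infty z^{\nu-1}K_0\,dz=2^{\nu-2}\Gamma(\tfrac\nu2)^2,\qquad\int_0^\infty z^{\sigma-1}K_0K_j\,dz=\frac{2^{\sigma-3}}{\Gamma(\sigma)}\Gamma(\tfrac{\sigma+j}2)^2\,\Gamma(\tfrac{\sigma-j}2)^2 .
$$

As $\nu\to0$ they give $24J=4(\frac{\pi^2}6-\frac54)-\frac43$. Thus $J=(2\pi^2-19)/72$, and $r_1=15\left(4J-\frac{11}{180}\right)$ is the value in Eq. (12).

## Appendix B: The exchange integral

We describe phase space by a unitary matrix of spinors, as in Ref. [11], with $[ij]=\langle ji\rangle^*$. Define

$$
Q=k_1+k_2+k_4,\quad B=2Q\cdot p_a,\quad\epsilon=2p_b\cdot k_3/B,\quad\bar\epsilon=1-\epsilon ,
$$

so that $Q^2=B\bar\epsilon$. In the rest frame of $Q$, the spinors of $i=1,2,4$ are $(Q^2)^{1/4}(u_i,v_i)$. We choose the axis so that $\langle ia\rangle=\sqrt B\,u_i$.

The columns $u$, $v$ and $w=(u\times v)^*$ form a Haar-distributed $SU(3)$ matrix. The rest of the normalized measure is $6B^2\bar\epsilon\,dB\,d\epsilon$ on the unit square. With $H=vv^\dagger+\epsilon\,ww^\dagger$, one has $P^2=-BH_{44}$ and $\langle1|P|4]=-BH_{14}$. Therefore

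$$
\{A_0,\ A_2,\ S_3\}=4\sqrt B\,\langle3b\rangle\left\{\frac{u_2^*H_{14}}{H_{44}},\ \frac{u_4^*H_{12}}{H_{22}},\ -v_1w_1\right\}.\tag{B1}
$$

After the $B$ integral, each inner product is $54\int d\epsilon\,\epsilon\bar\epsilon$ times the Haar average of the corresponding entries in braces.

Let $H'$ be the block of $H$ with indices 2 and 4. Its eigenvalues satisfy $1\ge e_1\ge\epsilon\ge e_2\ge0$ and have density $2(e_1-e_2)/(\epsilon\bar\epsilon)$ [12]. Its eigenbasis is uniformly distributed. Thus $H_{22}H_{44}=e_1e_2+z(1-z)(e_1-e_2)^2$, with $z$ uniform in $[0,1]$.

In that eigenbasis, the vector $g=(H_{21},H_{41})$ has squared components $e_i\gamma_i$. They follow from the residues of $\det(\lambda-H)/\det(\lambda-H')$:

$$
\gamma_i=\frac{(1-e_i)\,|e_i-\epsilon|}{e_1-e_2},\qquad\gamma_1+\gamma_2=H_{11}=1+\epsilon-e_1-e_2 .
$$

The relation $Hu=0$ gives $(u_2,u_4)=-u_1H'^{-1}g$, and $\mathrm{adj}\,H=\epsilon uu^\dagger$ gives $\epsilon|u_1|^2=e_1e_2$. Averaging over the relative phase of the two eigenvectors, we find

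$$
\epsilon\,u_2^*u_4H_{14}H_{21}\ \to\ \gamma_1\gamma_2H_{22}H_{44}+z(1-z)\left[e_1e_2H_{11}^2-2\gamma_1\gamma_2(e_1^2+e_1e_2+e_2^2)\right].\tag{B2}
$$

Put $\rho=e_2/e_1$, $d=1-\rho$, $\ell=-\ln\rho$ and $Y=1-\rho^2-2\rho\ell$. The integrals over $z$, $\epsilon$ and $e_1$ at fixed $\rho$ are elementary:

$$
\int\frac{z(1-z)\,dz}{\rho+z(1-z)d^2}=\frac{Y}{d^3(1+\rho)},\qquad\int e_1^2\,de_1\frac{d\epsilon}\epsilon\,\gamma_1\gamma_2=\frac{(5-3\rho)Y}{120\,d^2},
$$

$$
\int e_1^2\,de_1\frac{d\epsilon}\epsilon\,H_{11}^2=\frac N{30},\qquad N=(1-3\rho+6\rho^2)\ell+3d\,(2-3\rho).
$$

They give $r_2=\frac9{10}\int_0^1\Phi\,d\rho$, where

$$
\Phi=\frac{(5-3\rho)Y}{d}-\frac{2(5-3\rho)(1+\rho+\rho^2)Y^2}{d^4(1+\rho)}+\frac{4\rho YN}{d^2(1+\rho)} .\tag{B3}
$$

Partial fractions bring this to the form

$$
\begin{aligned}
\Phi={}&\partial_\rho\left[\rho\ell^2\left(-\frac8{d^3}+\frac4{d^2}+\frac{28}d\right)+\frac{16\rho\ell}{d^2}-\frac{8\rho}d\right]-24\ell^2\left(2\rho+\frac1{1+\rho}\right)\\
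&+\ell\left(92-66\rho-24\rho^2-\frac{60}{1+\rho}\right)+\left(19+40\rho-33\rho^2\right).
\end{aligned}
$$

The four terms integrate to $4$, $-12-36\zeta_3$, $\frac{437}6-5\pi^2$ and $28$. Their sum is $\frac{557}6-5\pi^2-36\zeta_3$, which proves Eq. (12).

## Appendix C: Integrals with a four-top vertex

Fix one row $(u,v,w)$ of the unitary matrix, and let $\Pi$ project on its orthogonal complement. Any other row $z$ obeys

$$
\overline{z_iz_jz_k^*z_l^*}=\tfrac16\left(\Pi_{ik}\Pi_{jl}+\Pi_{il}\Pi_{jk}\right).\tag{C1}
$$

In the fixed row, $\sigma=|v|^2+|w|^2$ has density $2\sigma$, and $k=|w|^2/\sigma$ is uniform and independent of $\sigma$.

As a check of the normalization, fixing row 4 in Eq. (B1) gives

$$
(A_0,A_0)=54\int d\epsilon\,\epsilon\left[-\tfrac13(1+\epsilon)\ln\epsilon-\tfrac{11}{18}\bar\epsilon\right]=1,
$$

in agreement with Appendix A.

**The integrals $g_0$ and $g_1$.** Since $\overline{|v_1w_1|^2}=\frac1{12}$, we have $g_0=\frac34$. Fixing row 4 also gives

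$$
g_1=-9\int d\epsilon\,dk\ \epsilon\bar\epsilon\,\frac{1-k-\epsilon k}{1-\bar\epsilon k}=3(\pi^2-10).
$$

**The integral $g_2$.** We repeat the construction of Appendix B with $Q=k_2+k_3+k_4$, $B=2Q\cdot p_b$, $\epsilon=2p_a\cdot k_1/B$ and $\langle ib\rangle=\sqrt Bu_i$. Let $m^2=Q^2$, $c_+^2=1/B$ and $c_-^2=1/B-1$. The spinors of $a$ (upper signs) and 1 (lower signs) are $(\sqrt m\,c_\pm,\ \sqrt{B\epsilon/m}\,c_\mp e^{i\phi})$. Then

$$
\begin{aligned}
A_0&=-\frac{4Bu_3}{H_{22}}\left[c_+c_-\sqrt{\bar\epsilon}\,Z-e^{-i\phi}c_-^2\sqrt\epsilon\,u_2^*(v_2w_3-\epsilon v_3w_2)-e^{i\phi}c_+^2\bar\epsilon\sqrt\epsilon\,v_2^*u_3w_2\right],\\
S_1&=4Bc_-w_3\left(c_+\sqrt{\bar\epsilon}\,u_3+c_-\sqrt\epsilon\,e^{-i\phi}v_3\right),
\end{aligned}
$$

where $Z=(|v_2|^2-\epsilon|w_2|^2)w_3-2\epsilon v_2^*w_2v_3$. We integrate over $\phi$ and $B$, and apply Eq. (C1) with row 2 fixed:

$$
g_2=-15\int\frac{\bar\epsilon\,d\epsilon\,dk}{1-\bar\epsilon k}\left[\frac{\bar\epsilon(2-3k+\bar\epsilon k^2)}{12}+\frac{\epsilon(1-2k+\bar\epsilon k^2)}{30}\right]=-15\left[\frac1{36}+\frac{10-\pi^2}{180}\right].
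$$

**The integrals $g_3$ and $g_4$.** Averaging over the beam direction replaces the squared initial current by $\frac23(p^\mu p^\nu-g^{\mu\nu})$, with $p=p_a+p_b$. Let $x$ be the squared mass of one final pair, and $y$ that of the other two particles. Let $\alpha=x+T$ and $\alpha'=x+U$ be the squared three-particle masses containing the first pair. These variables cover the region of Appendix A uniformly.

For $g_3$ we take the pair $(24)$. A Fierz identity gives

$$
g_3=90\int x\left(\frac{2TU}{\alpha\alpha'}-y\right).
$$

For $g_4$ we take the pair $(14)$. The two diagrams are then those of Appendix A, crossed by $(s,x,y,T,U)\to(y,1,x,-\alpha,-\alpha')$. Hence

$$
g_4=15\left|\int\left[\frac{4xy(1+x)}{\alpha\alpha'}-D-2y(1+x)\right]\right| .
$$

The same crossing applied to $G_T$ reproduces $g_0=\frac34$.

To evaluate the two remaining integrals, set $x=\alpha z$. The measure is $\alpha\,d\alpha\,dz\,d\alpha'$, with $z\le\alpha'\le1-\alpha(1-z)$. Integrating over $\alpha'$ and expanding $\ln[1-\alpha(1-z)]$ gives

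$$
\begin{aligned}
\int\frac{xTU}{\alpha\alpha'}&=-\frac1{192}+\sum_{j\ge1}\frac2{j(j+2)(j+3)(j+4)^2}=\frac{239}{576}-\frac{\pi^2}{24},\\
\int\frac{xy(1+x)}{\alpha\alpha'}&=-\frac{13}{1728}+\sum_{j\ge2}\frac{1}{(j-1)j(j+1)(j+2)}\left[\frac1{j+2}+\frac2{(j+3)^2}\right]=\frac{253}{1728}-\frac{\pi^2}{72}.
\end{aligned}
$$

Together with Eq. (A1), these complete Eq. (18).
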